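\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,framed,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\Rk{\mathcal{R}}
\def\Err{\mathcal{E}}
\def\KL{\mathrm{KL}}
\def\Ent{\mathrm{Ent}}

\title{RELAY: A likelihood approach to learning high-dimensional stochastic systems with unknown slow variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Reduced models of large stochastic systems are usually learned with the help of a distance, a set of features or a function class that already exposes the slow variables. We show that no such help is needed. Our algorithm takes a simulator that can be restarted from saved states, samples from its invariant law, and one observable with finitely many values. From one parallel round of bursts it builds a Markov chain on the starting points, under which the observable has nearly the correct law on path space. The number of paths and the running time are polynomial in the horizon, the inverse accuracy, the number of values of the observable, and the sum of the squared singular values of the transfer operator. They do not involve the ambient dimension, and we assume no reversibility, smoothness, spectral gap or identifiability. More generally, the algorithm succeeds whenever some unknown reaction coordinate predicts the observable well, and the error of that coordinate is not amplified by its size. Without any mixing assumption, paths of length $\wt O(1/\eps)$ give relative entropy rate $\eps$. For mixing systems, the true and learned observables can be coupled for all time. We also prove lower bounds on the number and the length of the paths.
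\end{abstract}

\section{Introduction}

The large-time behavior of a high-dimensional stochastic system is often governed by a few slow degrees of freedom. If they are known, one can estimate their dynamics from short simulations and replace the system by a much smaller one. Usually they are not known, and finding them is the main difficulty of model reduction.

The ATLAS construction of Crosskey and Maggioni \cite{CM} learns a reduced simulator from bursts of short paths, at a cost that depends on the dimension of a slow manifold and not on the ambient dimension. It must be given a distance in which the states lie near that manifold. Ye, Yang and Maggioni \cite{YYM} allow large fast modes in unknown directions, provided these can be linearized. They point out that the earlier approach \cite{SEKC}, which admits nonlinear fast modes, needs exponentially many initial conditions. Transition manifold methods \cite{BKK} rely on burst averages that embed the slow variables. Methods based on classifiers \cite{JM}, and related results on restarts in reinforcement learning \cite{MFR}, rely on a function class that can represent the relevant structure. In each case the learner receives something that exposes the slow variables. We ask whether their mere existence is enough.

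A second line of work models only an observable of interest and accounts for the hidden variables through memory \cite{NWPP,Nus,AJP}. This meets a computational obstacle. Spectral algorithms for hidden Markov models need rank and conditioning assumptions \cite{HKZ}. Without such assumptions, learning these models from observed trajectories is at least as hard as learning noisy parities \cite{MR}. Kakade, Krishnamurthy, Mahajan and Zhang \cite{KKMZ} and Liu and Moitra \cite{LM} get around the obstacle with an oracle that conditions on any observed history. The result of \cite{LM} is the closest to ours. It learns every distribution of exactly low rank, and it returns a sampling procedure that need not be a Markov chain. A system with a continuous slow variable has only approximately low rank, and the rank grows as the approximation improves. We therefore need an algorithm that does not multiply the approximation error by a power of the rank.

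We give such an algorithm, called RELAY, using an operation that simulators routinely offer: restarting from a saved state. RELAY never inspects a state and never compares two states. It sees only values of the observable, and it returns a transition matrix on the starting points of its bursts. To our knowledge this is the first polynomial-time guarantee for learning a reduced Markov model with no information about the slow variables and no identifiability assumption. In particular, every hidden Markov model can be learned in polynomial time, as a hidden Markov model of polynomial size, once its simulator can be restarted.

Several ingredients are known. Chains on randomly sampled states appear in the stochastic mesh method \cite{BG}, where the weights are computed from a known transition density. Our existence lemma is a form of soft covering \cite{Wy,HV}, followed by the rounding of \cite{AWR}. The two passages to large times use the block argument of \cite{SKLV} and Ornstein's coupling argument \cite{Orn}. The new step is to find the weights without densities or distances. We do this through a sequence of convex likelihood problems whose errors only add up.

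Section \ref{s:main} outlines the construction and states a simplified result, and section \ref{s:alg} specifies the algorithm. Section \ref{s:theory} contains the main theorem and its proof. In section \ref{s:ex} we verify its hypothesis for several classes of systems and prove the lower bounds. Limitations are discussed in section \ref{s:disc}.

\section{Construction and Main Results}\label{s:main}

Let $(X_t)_{t\ge0}$ be a stationary Markov chain on a standard Borel space $\X$, with kernel $P$ and invariant law $\pi$. One step of $P$ stands for a run of the microscale simulator over the shortest time $t_0$ of interest. The observable is a measurable map $\phi:\X\to\Sigma$, where $\Sigma$ has $s\ge2$ elements. We call $Y_t=\phi(X_t)$ the \emph{label} at time $t$. It may be, for instance, a binned value of a physical quantity. In general $(Y_t)$ is not Markov and does not determine the slow variables.

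Throughout, $\|\cdot\|$ is the total mass norm of a signed measure, which is twice the total variation distance. The symbols $\Ent$ and $\KL$ denote entropy and relative entropy. The letters $C,c$ denote positive absolute constants, unless stated otherwise.

\subsection{Main Ideas and Steps}

The construction may use three operations: draw a state from $\pi$, advance a saved state by one step with fresh randomness, and read the label of a saved state. It has three stages.
\begin{itemize}
\item[(i)] {\bf Bursts.} Draw landmarks $x_1,\dots,x_n$ from $\pi$. From each of them run $p$ paths of $L$ steps and record the labels.
\item[(ii)] {\bf Learning the futures.} For $h=1,\dots,L$, model the next $h$ labels from each landmark as a jump to some landmark, followed by the model for $h-1$ labels that has already been learned there. Fit the jump probabilities by maximum likelihood.
\item[(iii)] {\bf The simulator.} Keep only the last matrix of jump probabilities, and use it at every step.
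\end{itemize}
Stage (ii) rests on the fact that the future of a typical state is close to a mixture of the futures of the landmarks. These futures are laws on $s^L$ words, so we cannot tabulate them. The recursion supplies approximations whose likelihoods can be evaluated. The choice of loss matters. A selection rule that lost a constant factor in total variation at each level would have an error exponential in $L$. Relative entropy loses only an additive term.

Stage (iii) works because the last matrix has been tested against the longest futures, and hence against all shorter ones. It need not resemble the true transition density, which may be impossible to identify from the labels.

\subsection{Theoretical guarantees}

We first state a special case of Theorem \ref{t:main}. Suppose that $P(x,dy)=q(x,y)\pi(dy)$ and
\begin{equation}\label{e:R}
\iint q(x,y)^2\,\pi(dx)\pi(dy)\le\Rk .
\end{equation}
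The left side is the sum of the squared singular values of $P$ on $L^2(\pi)$. It counts the modes that survive for time $t_0$, and it does not depend on the coordinates used to describe the system. Let $(\wh Y_t)$ be the label process of the learned chain. Let $(\wh Y^\beta_t)$ be the same process with each label independently replaced by a uniform one with a small probability $\beta$.

\begin{theorem}\label{t:simple}
Assume \eqref{e:R}, and let $0<\eps<1/2$ and $\tau\ge1$. For each of the following conclusions there is a choice of parameters for which RELAY achieves it with probability at least $1-4e^{-\tau^2}$.
\begin{itemize}
\item[(a)] With paths of length $H$, the laws of $(Y_0,\dots,Y_{H-1})$ and $(\wh Y_0,\dots,\wh Y_{H-1})$ are within $\eps$.
\item[(b)] With paths of length $L=O(\eps^{-1}\ln(\Rk s/\eps))$, for every $t\ge L$ the relative entropy of $(Y_0,\dots,Y_{t-1})$ with respect to $(\wh Y^\beta_0,\dots,\wh Y^\beta_{t-1})$ is at most $\eps t$.
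\item[(c)] Suppose $\int\|P^T(x,\cdot)-\pi\|\,\pi(dx)\le\eps$ for some $T\ge1$. With paths of length $\lceil T/\eps\rceil$, there is a stationary coupling in which $\P(Y_t\ne\wh Y_t)\le3\eps$ for all $t$.
\end{itemize}
The number of simulator steps and of arithmetic operations is polynomial in $\Rk,s,1/\eps,\tau$, and also in $H$ for (a) and in $T$ for (c).
\end{theorem}

Part (b) concerns the relative entropy rate, a standard measure of coarse-graining error \cite{KP}, and needs no mixing. Part (c) gives the joint law of the labels at any $k$ times, however far apart, to within $3k\eps$ in total variation. The full theorem shows that the paths in (a) and (c) need only be as long as the memory of the observable. This can be far shorter than the mixing time.

\subsection{Examples}

A chain with $N$ states satisfies \eqref{e:R} with $\Rk=N$. Section \ref{s:slowfast} treats diffusions with $d$ slow variables and $D$ nonlinear fast variables, presented in arbitrary unknown coordinates. For these, $t_0=\delta^2$ gives $\Rk=O(\delta^{-d})$ uniformly in $D$, as soon as $t_0$ exceeds the fast time scale by a factor of order $\ln D$. Thus $\Rk$ plays the role of the number of charts in \cite{CM}. Section \ref{s:coord} treats systems for which no transition density exists.

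\section{RELAY Algorithm}\label{s:alg}

The parameters are the number of landmarks $n$, the number of paths per landmark $p$, the path length $L$, and an accuracy parameter $0<\beta\le1/2$.

\subsection{Landmarks and bursts}

Draw $x_1,\dots,x_n$ independently from $\pi$. From each $x_i$ run $p$ independent paths. Let $w^{i,l}\in\Sigma^L$ be the labels of the $l$-th path at times $1,\dots,L$. The simulator is not used again.

\subsection{Learning Phase}

Let $\W$ be the set of doubly stochastic $n\times n$ matrices with all entries at least $\beta/n$. Let
\[
e_j=(1-\beta)\,\delta_{\phi(x_j)}+\beta\,\mathrm{Unif}(\Sigma).
\]
Matrices $W^1,\dots,W^h\in\W$ define probability laws $Q^h_i$ on $\Sigma^h$ by $Q_i^0=1$ and
\begin{equation}\label{e:Q}
Q^h_i(w_1,\dots,w_h)=\sum_{j}W^h_{ij}\,e_j(w_1)\,Q_j^{h-1}(w_2,\dots,w_h).
\end{equation}
The newest matrix governs the first step. The empirical loss at level $h$ is
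\begin{equation}\label{e:loss}
\wh\ell_h(W^1,\dots,W^h)=-\frac1{np}\sum_{i,l}\ln Q^h_i(w^{i,l}_1,\dots,w^{i,l}_h).
\end{equation}

\begin{framed}
\noindent{\bf Learning Phase}\\
Draw the landmarks and run the bursts.\\
{\bf for} $h=1,\dots,L$\\
\hspace*{.3in} with $W^1,\dots,W^{h-1}$ fixed, find $W^h\in\W$ that minimizes $\wh\ell_h$ to within $\beta$\\
{\bf end}\\
{\bf return} $W=W^L$ and the labels $\phi(x_1),\dots,\phi(x_n)$.
\end{framed}

\subsubsection{Computational cost}

Since \eqref{e:Q} is linear in $W^h$, the loss \eqref{e:loss} is convex in $W^h$. Its coefficients are computed from \eqref{e:Q} in $O(Ln^2)$ operations per path and level. The lower bound on the entries of $W^h$ makes each partial derivative at most $1/\beta$ in absolute value. Each level is therefore a Lipschitz convex problem over a polytope with $O(n^2)$ constraints. The ellipsoid method solves it in time polynomial in $n,p,L,1/\beta$.

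\subsection{The learned simulator}

The learned chain $(\wh X_t)$ lives on $\{1,\dots,n\}$ and has transition matrix $W$. It starts from the uniform law, which is invariant. Its label is $\wh Y_t=\phi(x_{\wh X_t})$, and the noisy label $\wh Y_t^\beta$ is drawn from $e_{\wh X_t}$. Storing the chain takes $O(n^2)$ numbers. With alias tables, one step takes constant time.

\section{Theoretical Results and Guarantees}\label{s:theory}

\subsection{Theorem Statement}

Given $X_0=x$, let $F^h_x$ be the law of $(Y_0,\dots,Y_{h-1})$ and let $M_x^h$ be the law of $(Y_1,\dots,Y_h)$. For a measure $\alpha$ on $\X$ write $\alpha F^h=\int F_x^h\,\alpha(dx)$, and put $\bar F^h=\pi F^h$. Then
\begin{equation}\label{e:FM}
M^h_x=\int P(x,dy)F_y^h,\qquad F^{h}_x=\delta_{\phi(x)}\otimes M_x^{h-1}.
\end{equation}
For the learned chain, let $G_i^h$ be the law of $(\wh Y_0,\dots,\wh Y_{h-1})$ given $\wh X_0=i$, and put $\bar G^h=\frac1n\sum_iG_i^h$.

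Our only structural hypothesis is that one step of the dynamics can be replaced by a step of bounded density, with little effect on the later labels.

\begin{definition}\label{d:red}
Let $K\ge1$ and $0\le\eta\le1$. The system is \emph{$(K,\eta)$-reducible over horizon $L$} if there is a measurable $k:\X^2\to[0,K]$ such that $\int k(x,y)\pi(dy)\le1$ and $\int k(x,y)\pi(dx)\le1$ almost everywhere, and
\[
\int\Big\|M_x^L-\int k(x,y)F^L_y\,\pi(dy)\Big\|\,\pi(dx)\le\eta .
\]
\end{definition}

The function $k$ is not known to the algorithm. We show in section \ref{s:ex} that \eqref{e:R} gives $\eta=\Rk/K$. We also show that any reaction coordinate with $N$ values and prediction error $\eta_0$ gives $\eta=2\eta_0+N/K$.

The next definition is used only to extrapolate beyond the length of the paths. It is a multi-step, approximate form of the observability condition in \cite{GMR}.

\begin{definition}\label{d:rev}
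Let $H\ge L$, $A\ge1$ and $\theta\ge0$. We say that \emph{$L$ labels reveal horizon $H$ with constants $(A,\theta)$} if, for all probability measures $\alpha,\alpha'$ on $\X$,
\[
\|\alpha F^H-\alpha'F^H\|\le A\,\|\alpha F^L-\alpha'F^L\|+\theta .
\]
\end{definition}

This always holds with $H=L$ and $(A,\theta)=(1,0)$. It holds with constants $(1,\theta)$ if the observable has memory $L$, in the following sense: some Markov kernel $\Gamma$ from $\Sigma^L$ to $\Sigma^H$ satisfies $\|F_x^H-F_x^L\Gamma\|\le\theta/2$ for all $x$. When the labels already resolve the slow variables, as the net of \cite{CM} does, one can take $L=1$.

Finally, let $\bar d(Y,\wh Y)$ be the infimum of $\P(Y_0\ne\wh Y_0)$ over stationary couplings of the two processes. The infimum is attained, by compactness.

\begin{theorem}\label{t:main}
Suppose the system is $(K,\eta)$-reducible over horizon $L$, and that $L$ labels reveal horizon $H$ with constants $(A,\theta)$. Let $\tau\ge1$ and run RELAY with
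\begin{equation}\label{e:np}
n\ge1+\frac{K^2s+\tau^2}{\beta^2},\qquad p\ge\frac{CnL^3\ln^3(nL)}{\beta^2}.
\end{equation}
Put $\Err=CL\sqrt{(\eta+\beta)\ln(s/\beta)}$. With probability at least $1-4e^{-\tau^2}$ the following hold.
\begin{itemize}
\item[(a)] The forecasts from the landmarks and the stationary path law satisfy
\[
\frac1n\sum_i\|F^H_{x_i}-G^H_i\|\le H(A\Err+\theta),\qquad\|\bar F^H-\bar G^H\|\le H(A\Err+\theta).
\]
\item[(b)] Let $\wh G^t$ be the law of $(\wh Y^\beta_0,\dots,\wh Y^\beta_{t-1})$. For all $t\ge L$,
\[
\frac1t\,\KL(\bar F^t\,\|\,\wh G^t)\le C\,\frac{\ln(K/\beta)}{L}+CL\,\Err\ln(s/\beta).
\]
\item[(c)] Suppose that $1\le T<H$ is fixed in advance and that $\int\|P^T(x,\cdot)F^{H-T}-\bar F^{H-T}\|\,\pi(dx)\le\gamma$. Then
\[
\bar d(Y,\wh Y)\le\frac TH+\gamma+H(A\Err+\theta).
\]
\end{itemize}
\end{theorem}

We add a few remarks.
\begin{itemize}
\item[(i)] The space $\X$ enters only through the cost of one simulator step. Hidden velocities, degenerate noise and infinite-dimensional states are all allowed. Slow variables that do not influence the labels play no role in Definition \ref{d:red}.
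\item[(ii)] The coefficient of $\eta$ in $\Err$ does not depend on $K$. This is essential for continuous slow variables, where making $\eta$ small forces $K$ to grow like a power of $1/\eta$.
\item[(iii)] RELAY also learns a distance between states. By (a), the numbers $\|G_i^H-G^H_j\|$ approximate $\|F^H_{x_i}-F^H_{x_j}\|$ to within $2H(A\Err+\theta)$ on average over pairs. They can be estimated in polynomial time, because the laws $G_i^H$ can be both sampled and evaluated. A distance that ignores the fast variables, which is an input in \cite{CM}, is thus an output here.
\item[(iv)] To study a transient from a given initial law, apply the theorem to the chain that carries a clock and restarts from that law every $H$ steps, with the clock included in the label. Its invariant law can be sampled with at most $H$ simulator steps.
\end{itemize}

\subsection{Algorithmic Complexity}

\begin{proof}[Proof of Theorem \ref{t:simple}]
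Take $K=\Rk/\beta$, so that $\eta=\beta$ by Proposition \ref{p:red}(i). Take $n$ and $p$ as small as \eqref{e:np} allows.

For (a), let $L=H$ and $\beta=c\,\eps^2H^{-4}/\ln(sH/\eps)$. Then $H\Err\le\eps$ when $c$ is small. For (c), make the same choice with $H=\lceil T/\eps\rceil$, and note that $\gamma\le\eps$.

For (b), let $L=\lceil C'\eps^{-1}\ln(\Rk s/\eps)\rceil$ and $\beta=(\eps/L)^9$. When $C'$ is large, the first term in Theorem \ref{t:main}(b) is at most $\eps/2$, and $\ln(s/\beta)\le L$. The second term is then at most $CL^{7/2}\sqrt\beta\le C\eps/L\le\eps/2$.
\end{proof}

With these choices the number of landmarks grows like $\Rk^2$ and the number of paths like $\Rk^4$, up to logarithms. The degrees in the other parameters are large, and we have not optimized them. The next result shows that a power of $\Rk$ is unavoidable. It also shows that the paths in Theorem \ref{t:simple}(c) cannot be much shorter than $T$ without a further condition such as Definition \ref{d:rev}.

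\begin{proposition}\label{p:lower}
\begin{itemize}
\item[(i)] For each $m\ge1$ there is a family of chains with $s=3$ and $\Rk=(m+2)2^m$ with the following property. Any algorithm that generates at most $2^{m-1}$ states estimates $\bar F^{2m+4}$ with expected error at least $1/2$, for some chain in the family.
\item[(ii)] For each $L\ge1$ there are two chains with $s=2$ and $\Rk=8L$ that satisfy the mixing condition of Theorem \ref{t:simple}(c) with $T=\lceil100L\ln(2/\eps)\rceil$, and whose label processes are at $\bar d$-distance at least $1/5$. No experiment that reads only labels can distinguish them, if every state it generates is at most $L$ steps from an ancestor drawn from $\pi$.
\end{itemize}
\end{proposition}

\subsection{Preliminaries for Proofs}

For a nonnegative $n\times n$ matrix $U$, define its \emph{defect} over horizon $h$ by
\begin{equation}\label{e:defect}
\Delta_h(U)=\frac1n\sum_i\Big\|M^h_{x_i}-\sum_jU_{ij}F^h_{x_j}\Big\| .
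\end{equation}
It measures the effect on the later labels of replacing one true step by a jump between landmarks. Taking marginals does not increase the norm, so $\Delta_h(U)$ is nondecreasing in $h$.

Put $b=L\ln(s/\beta)$. By \eqref{e:Q}, every word has probability at least $e^{-b}$ under $Q_i^h$, for all $h\le L$. Conditionally on the landmarks, the mean of $\wh\ell_h$ at fixed matrices is
\begin{equation}\label{e:ell}
\ell_h(W^1,\dots,W^h)=\frac1n\sum_i\Big[\KL(M^h_{x_i}\|Q_i^h)+\Ent(M^h_{x_i})\Big].
\end{equation}

We use McDiarmid's inequality in the following form. Suppose a function of $n$ independent variables changes by at most $a/n$ when one variable is changed. Then it exceeds its mean by more than $a\tau/\sqrt{2n}$ with probability at most $e^{-\tau^2}$. Note that \eqref{e:np} gives $\tau/\sqrt n\le\beta$ and $K\sqrt{s/(n-1)}\le\beta$.

\subsection{Proofs}

We state five lemmas, deduce the theorem from them, and then prove them. The hypotheses of Theorem \ref{t:main} are in force throughout.

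\begin{lemma}\label{l:exist}
With probability at least $1-2e^{-\tau^2}$, some $W^*\in\W$ satisfies $\Delta_L(W^*)\le9\eta+12\beta$, and
\begin{equation}\label{e:emp}
\Big\|\frac1n\sum_iF^L_{x_i}-\bar F^L\Big\|\le2\eta+3\beta .
\end{equation}
\end{lemma}

\begin{lemma}\label{l:cont}
Let $M,Z,Q$ be probability laws on $\Sigma^h$ with $h\le L$, and suppose $Q\ge e^{-b}$ everywhere. Then
\[
\KL(M\|Q)\le\KL(Z\|Q)+b\,\|M-Z\|+\beta .
\]
\end{lemma}

\begin{lemma}\label{l:unif}
With probability at least $1-e^{-\tau^2}$, we have $|\wh\ell_h-\ell_h|\le3\beta$ on $\W^h$ for every $h\le L$.
\end{lemma}

\begin{lemma}\label{l:rec}
On the event of Lemma \ref{l:unif}, the output $W$ satisfies, for every $W^*\in\W$,
\[
\Delta_L(W)\le2\sqrt{2L\big(b\,\Delta_L(W^*)+10\beta\big)}+2\beta .
\]
\end{lemma}

\begin{lemma}\label{l:tel}
For every $h\ge1$ we have $\frac1n\sum_i\|F^h_{x_i}-G_i^h\|\le(h-1)\Delta_h(W)$.
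\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
We work on the events of Lemmas \ref{l:exist} and \ref{l:unif}. Lemma \ref{l:rec} then gives $\Delta_L(W)\le\Err$. We may also assume that $2\eta+3\beta\le\Err$, by increasing the constant in $\Err$.

\emph{Part (a).} Apply Definition \ref{d:rev} to $\alpha=P(x_i,\cdot)$ and $\alpha'=\sum_jW_{ij}\delta_{x_j}$, and average over $i$. This gives $\Delta_H(W)\le A\Err+\theta$. By Lemma \ref{l:tel},
\begin{equation}\label{e:uH}
\frac1n\sum_i\|F^H_{x_i}-G^H_i\|\le(H-1)(A\Err+\theta).
\end{equation}
Next apply Definition \ref{d:rev} to $\pi$ and the empirical law of the landmarks. By \eqref{e:emp}, $\|\bar F^H-\frac1n\sum_iF^H_{x_i}\|\le A\Err+\theta$. Adding this to \eqref{e:uH} proves (a). The same argument with $H=L$ gives
\begin{equation}\label{e:barL}
\|\bar F^L-\bar G^L\|\le L\Err .
\end{equation}

\emph{Part (b).} Relative entropy is nondecreasing in $t$. At the cost of a factor $2$ we may therefore assume $t=mL$. Split a word of length $t$ into blocks $v_1,\dots,v_m$ of length $L$. Since $W_{ij}\ge\beta/n$, at each boundary between blocks the learned chain restarts from the uniform law with probability at least $\beta$. Hence
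\[
\wh G^t(v_1,\dots,v_m)\ge\beta^m\prod_{r=1}^m\wh G^L(v_r).
\]
For the true process, the entropy of a block given the earlier blocks is at least its entropy given the state just before it. Hence $\Ent(\bar F^t)\ge m\int\Ent(M_x^L)\,\pi(dx)$. Together these give
\begin{equation}\label{e:block}
\frac1m\KL(\bar F^t\|\wh G^t)\le\ln\frac1\beta+\KL(\bar F^L\|\wh G^L)+I,\qquad I=\int\KL(M^L_x\|\bar F^L)\,\pi(dx).
\end{equation}
We have $\wh G^L\ge e^{-b}$ and $\|\wh G^L-\bar G^L\|\le2L\beta$. Lemma \ref{l:cont} with $Z=Q=\wh G^L$, together with \eqref{e:barL}, gives
\[
\KL(\bar F^L\|\wh G^L)\le b(L\Err+2L\beta)+\beta .
\]
To bound $I$, let $\wt M_x=\int k(x,y)F^L_y\pi(dy)$, and complete it to a probability law $Z_x=\wt M_x+(1-\|\wt M_x\|)\bar F^L$. Then $Z_x\le(K+1)\bar F^L$ and $\int\|M_x^L-Z_x\|\pi(dx)\le2\eta$. Let $Q=\frac12(\bar F^L+\mathrm{Unif}(\Sigma^L))$, so that $Q\ge e^{-b}$. The mean law $\bar F^L$ minimizes $\int\KL(M_x^L\|\cdot)\pi(dx)$. By Lemma \ref{l:cont},
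\[
I\le\int\KL(M_x^L\|Q)\,\pi(dx)\le\ln(2K+2)+2b\eta+\beta .
\]
Insert the last two bounds in \eqref{e:block} and divide by $L$ to obtain (b).

\emph{Part (c).} Let $g(x)=\|P^T(x,\cdot)F^{H-T}-\bar F^{H-T}\|$, which lies in $[0,2]$. Outside a further event of probability $e^{-\tau^2}$ we have $\frac1n\sum_ig(x_i)\le\gamma+2\beta$.

Divide time into periods $\{rH,\dots,rH+H-1\}$, and call the last $H-T$ labels of a period its block. Given $X_{rH}$, the law of the true block is at distance $g(X_{rH})$ from $\bar F^{H-T}$. Given $\wh X_{rH}=i$, the law of the learned block is at distance at most $g(x_i)+\|F^H_{x_i}-G_i^H\|$ from $\bar F^{H-T}$.

We couple the two chains one period at a time. Given their paths up to time $rH$, draw the two blocks from a maximal coupling of these conditional laws. Then complete each path up to time $(r+1)H$ from its own conditional law, given its state at time $rH$ and its block. Each chain has its correct stationary law. By \eqref{e:uH}, the two blocks of any period differ with probability at most
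\[
\tfrac12\big[\gamma+\gamma+2\beta+(H-1)(A\Err+\theta)\big]\le\gamma+H(A\Err+\theta).
\]
The times outside the blocks have density $T/H$. Average the joint law of the labels over the first $N$ time shifts, and take a weak limit point as $N\to\infty$ on the compact space $(\Sigma^2)^{\mathbb N}$. The limit is a stationary coupling with the claimed bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exist}]
We drop the superscript $L$. Let $\wt M_x=\int k(x,y)F_y\,\pi(dy)$, so that $\wt M_x\le K\bar F$. Let $\wt F_y$ be the product of $\delta_{\phi(y)}$ with the marginal of $\wt M_y$ on its first $L-1$ letters. Let $\Lambda$ be the product of counting measure on $\Sigma$ with $\bar F^{L-1}$; its total mass is $s$. By \eqref{e:FM} and Definition \ref{d:red},
\begin{equation}\label{e:dom}
\wt F_y\le K\Lambda,\qquad\|\wt F_y\|\le1,\qquad\int\|F_y-\wt F_y\|\,\pi(dy)\le\eta .
\end{equation}

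Put $U_{ij}=k(x_i,x_j)/(n-1)$ for $j\ne i$, and $U_{ii}=0$. Given $x_i$, the measure $S_i=\sum_jU_{ij}\wt F_{x_j}$ is an average of $n-1$ independent terms. Their mean is $\bar S_i=\int k(x_i,y)\wt F_y\,\pi(dy)$, and each is bounded by $K^2\Lambda$. The conditional variance of $S_i(w)$ is therefore at most $K^2\Lambda(w)\bar S_i(w)/(n-1)$. By the Cauchy--Schwarz inequality,
\[
\E\|S_i-\bar S_i\|\le\frac K{\sqrt{n-1}}\,\E\sum_w\sqrt{\Lambda(w)\bar S_i(w)}\le K\sqrt{\frac s{n-1}}\le\beta .
\]
Since $\int k(x,y)\pi(dx)\le1$, the last bound in \eqref{e:dom} shows that both $\E\|S_i-\sum_jU_{ij}F_{x_j}\|$ and $\E\|\bar S_i-\wt M_{x_i}\|$ are at most $\eta$. Also $\E\|M_{x_i}-\wt M_{x_i}\|\le\eta$. Hence $\E\Delta_L(U)\le3\eta+\beta$.

We now round $U$ to a doubly stochastic matrix. Let $r_i$ and $c_j$ be its row and column sums. Given $x_i$, the sum $r_i$ has mean at most $1$ and variance at most $K/(n-1)\le\beta^2$. Comparing total masses in Definition \ref{d:red} gives $\iint k\,d\pi\,d\pi\ge1-\eta$. Hence $\E|r_i-1|\le\eta+\beta$, and likewise $\E|c_j-1|\le\eta+\beta$. Let
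\[
z=\sum_i|r_i-1|+\sum_j|c_j-1| .
\]
Scale down the rows whose sum exceeds $1$, and then the columns whose sum exceeds $1$. This removes mass at most $z$. The remaining row deficits and column deficits have the same total, which is at most $2z$. Add the nonnegative rank-one matrix that fills them. The result is doubly stochastic and differs from $U$ by at most $3z$ in the entrywise $\ell^1$ norm. So the minimum of $\Delta_L$ over doubly stochastic matrices has mean at most
\[
3\eta+\beta+6(\eta+\beta)=9\eta+7\beta .
\]
Changing one landmark changes the defect of any doubly stochastic matrix by at most $4/n$. By McDiarmid's inequality, the minimum is at most $9\eta+10\beta$ with probability at least $1-e^{-\tau^2}$. Mix a minimizer with the matrix whose entries are all $1/n$, giving the latter weight $\beta$. This yields $W^*\in\W$ and adds at most $2\beta$ to the defect.

For \eqref{e:emp}, replacing $F$ by $\wt F$ in the empirical mean and in $\bar F$ costs at most $2\eta$ in expectation. The variance computation above, now with terms bounded by $K\Lambda$, bounds the remaining expected error by $\sqrt{Ks/n}\le\beta$. One landmark changes the left side of \eqref{e:emp} by at most $2/n$, so McDiarmid's inequality finishes the proof.
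\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cont}]
Let $u=\frac12\|M-Z\|$. Since $0\le\ln(1/Q)\le b$, the means of $\ln(1/Q)$ under $M$ and $Z$ differ by at most $ub$. Fano's inequality, applied to a maximal coupling, gives
\[
|\Ent(M)-\Ent(Z)|\le uL\ln s+h_2(u),
\]
where $h_2$ is the binary entropy. Moreover $h_2(u)\le u\ln(1/\beta)+\ln(1+\beta)$, because the maximum of $h_2(u)+u\ln\beta$ over $u\in[0,1]$ equals $\ln(1+\beta)$. As $L\ln s+\ln(1/\beta)\le b$, the two relative entropies differ by at most $2ub+\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:unif}]
Condition on the landmarks. Partition $[0,1]^{n\times n}$ into cubes of side at most $\beta^2/(nL)$, and choose a point of $\W$ in each cube that meets $\W$. This gives a net of at most $(2nL/\beta^2)^{n^2}$ matrices.

Replacing a matrix in $\W$ by the net point of its cube multiplies each entry by a factor between $(1+\beta/L)^{-1}$ and $1+\beta/L$. Each $Q_i^h(w)$ is a nonnegative combination of products of $h$ entries. So replacing all of $W^1,\dots,W^h$ changes $\ln Q^h_i(w)$ by at most $\beta$, and therefore changes each of $\wh\ell_h$ and $\ell_h$ by at most $\beta$.

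For a fixed sequence of net matrices, $\wh\ell_h$ is an average of $np$ independent variables in $[0,b]$. By Hoeffding's inequality and a union bound, the probability that $|\wh\ell_h-\ell_h|>\beta$ for some $h$ and some such sequence is at most
\[
2L\,(2nL/\beta^2)^{Ln^2}\exp(-2np\beta^2/b^2).
\]
By \eqref{e:np} we have $b\le L\ln n$, $\beta^{-2}\le n$ and $\tau^2\le n$. The lower bound on $p$ then makes this probability at most $e^{-\tau^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rec}]
Let $Q_i^h$ be the laws produced by the algorithm, and put
\[
\kappa_h=\frac1n\sum_i\KL(M^h_{x_i}\|Q^h_i),\qquad\kappa_0=0 .
\]
Fix $1\le h\le L$ and define
\[
Q^*_i=\sum_jW^*_{ij}\,e_j\otimes Q_j^{h-1},\qquad Z_i=\sum_jW^*_{ij}F^h_{x_j}.
\]
Thus $Q_i^*$ is the law that results from choosing $W^*$ at level $h$, with the earlier matrices unchanged. The algorithm minimizes $\wh\ell_h$ to within $\beta$. By Lemma \ref{l:unif} it minimizes $\ell_h$ to within $7\beta$. The entropy terms in \eqref{e:ell} do not depend on the matrices, so
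\begin{equation}\label{e:oracle}
\kappa_h\le\frac1n\sum_i\KL(M^h_{x_i}\|Q_i^*)+7\beta .
\end{equation}
By \eqref{e:FM} and the joint convexity of relative entropy,
\[
\KL(Z_i\|Q_i^*)\le\sum_jW^*_{ij}\Big[\ln\frac1{1-\beta}+\KL(M^{h-1}_{x_j}\|Q^{h-1}_j)\Big].
\]
The columns of $W^*$ sum to $1$, so the average of the right side over $i$ is at most $2\beta+\kappa_{h-1}$. Apply Lemma \ref{l:cont} to $M^h_{x_i}$, $Z_i$ and $Q_i^*$, and use \eqref{e:oracle}. We obtain
\[
\kappa_h\le\kappa_{h-1}+b\,\Delta_h(W^*)+10\beta .
\]
The coefficient of $\kappa_{h-1}$ is exactly $1$. Hence $\kappa_h\le\kappa:=L(b\Delta_L(W^*)+10\beta)$ for all $h\le L$. Pinsker's and Jensen's inequalities give $\frac1n\sum_i\|M^h_{x_i}-Q_i^h\|\le\sqrt{2\kappa}$.

Finally, $Q_i^L=\sum_jW_{ij}\,e_j\otimes Q_j^{L-1}$ and the columns of $W$ sum to $1$. Therefore
\[
\Delta_L(W)\le\frac1n\sum_i\|M^L_{x_i}-Q^L_i\|+\frac1n\sum_j\big\|e_j\otimes Q_j^{L-1}-\delta_{\phi(x_j)}\otimes M^{L-1}_{x_j}\big\|\le2\sqrt{2\kappa}+2\beta .\qedhere
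\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tel}]
Let $u_h$ denote the left side, so that $u_1=0$. We have $G_i^{h+1}=\delta_{\phi(x_i)}\otimes\sum_jW_{ij}G_j^h$. By \eqref{e:FM}, and since the columns of $W$ sum to $1$,
\[
u_{h+1}=\frac1n\sum_i\Big\|M^h_{x_i}-\sum_jW_{ij}G_j^h\Big\|\le\Delta_h(W)+u_h .
\]
The claim follows because $\Delta_h(W)$ is nondecreasing in $h$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Few slow modes, or a good reaction coordinate}\label{s:coord}

\begin{proposition}\label{p:red}
Let $K\ge1$.
\begin{itemize}
\item[(i)] Under \eqref{e:R}, Definition \ref{d:red} holds over every horizon with $\eta=\min(1,\Rk/K)$.
\item[(ii)] Suppose there are a measurable map $\xi:\X\to\{1,\dots,N\}$ and laws $J_1,\dots,J_N$ on $\Sigma^L$ with $\int\|F_x^L-J_{\xi(x)}\|\,\pi(dx)\le\eta_0$. Then it holds over horizon $L$ with $\eta=\min(1,2\eta_0+N/K)$.
\end{itemize}
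\end{proposition}

\begin{proof}
The choice $k=0$ always gives $\eta=1$. For (i), take $k=\min(q,K)$. The marginal conditions follow from the invariance of $\pi$, and the error is at most $\iint(q-K)_+\le\Rk/K$.

For (ii), let $C(y)$ be the level set of $\xi$ that contains $y$. Put $k(x,y)=P(x,C(y))/\pi(C(y))$ if $\pi(C(y))\ge1/K$, and $k(x,y)=0$ otherwise. Again the marginal conditions follow from invariance. This kernel takes a true step and then resamples the endpoint from $\pi$ within its level set. The discarded level sets have total mass at most $N/K$. On the others, $F^L_y$ is replaced by its mean over $C(y)$, which costs at most $2\eta_0$ on average.
\end{proof}

Part (ii) says that RELAY competes with every reaction coordinate, without having to search for one.

As an application, suppose that an unknown map $\zeta$ from $\X$ to a compact $d$-dimensional manifold $\M$ satisfies
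\[
\|P(x,\cdot)-P(x',\cdot)\|\le\delta^{-1}\mathrm{dist}(\zeta(x),\zeta(x'))+\eta_1
\]
for some $\delta\le1$. This is a version of the transition manifold hypothesis of \cite{BKK}. Let $\xi(x)$ record the label of $x$ and the point nearest to $\zeta(x)$ in a $\delta\beta$-net of $\M$. Then $N\le C_\M s(\delta\beta)^{-d}$ and $\eta_0\le2\beta+\eta_1$. So we may take $K=N/\beta$ and $\eta\le2\eta_1+5\beta$, over every horizon. No density is needed, and the labels need not embed $\M$.

\subsection{Hidden Markov models}

If $\X$ has $N$ points, then
\[
\iint q^2\,d\pi\,d\pi=\sum_{x,y}\frac{\pi(x)P(x,y)^2}{\pi(y)}\le\sum_y\frac{\sum_x\pi(x)P(x,y)}{\pi(y)}\le N,
\]
where the sums run over the support of $\pi$. A hidden Markov model with random emissions is covered by including the emitted symbol in the state. Theorem \ref{t:simple} therefore applies to all hidden Markov models, including the noisy parity models of \cite{MR}. If learning noisy parities is hard, no polynomial-time algorithm can obtain Theorem \ref{t:simple}(a) from label trajectories alone. In this sense restarts are essential.

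\subsection{A slow--fast diffusion with nonlinear fast modes}\label{s:slowfast}

Let $\M$ be a compact connected $d$-dimensional manifold. On $\M\times\mathbb R^D$ consider
\[
dz=-\nabla_zV\,dt+\sqrt2\,dB,\qquad dy=-\sigma^{-1}\nabla_yV\,dt+\sqrt{2/\sigma}\,dB',
\]
where $\sigma$ is the fast time scale and $V(z,y)=V_0(y)+V_1(z,y)$ is smooth. Assume $\nabla^2V_0\ge I$ and $\sup V_1-\inf V_1\le v$. The coupling $V_1$ may be nonconvex and may oscillate on arbitrarily fine scales.

The process is reversible, so the left side of \eqref{e:R} equals $\sum_ke^{-2t_0\lambda_k}$, where the $\lambda_k$ are the eigenvalues of minus the generator. By the min--max principle, each $\lambda_k$ is at least $e^{-v}$ times the corresponding eigenvalue for $V_1=0$. Milman \cite{Mil} proved that if $\nabla^2V_0\ge I$, then the eigenvalues of $-\Delta+\nabla V_0\cdot\nabla$ are at least those of the standard Ornstein--Uhlenbeck operator, term by term. With $u=2e^{-v}t_0$ we get
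\[
\sum_ke^{-2t_0\lambda_k}\le\mathrm{tr}\big(e^{u\Delta_\M}\big)\,\big(1-e^{-u/\sigma}\big)^{-D}.
\]
Take $t_0=\delta^2\le1$ and suppose $u\ge\sigma\ln(2D)$. The last factor is then at most $2$, so $\Rk\le C_{\M,v}\,\delta^{-d}$.

The same comparison gives a spectral gap $\lambda_1\ge c_{\M,v}$. By the Cauchy--Schwarz inequality, $\int\|P^T(x,\cdot)-\pi\|\pi(dx)\le\sqrt{\Rk}\,e^{-\lambda_1t_0(T-1)}$. Hence Theorem \ref{t:simple}(c) applies with $T=O(\delta^{-2}\ln(1/\delta\eps))$.

For any observable, the number of simulator steps is thus polynomial in $\delta^{-d}$, $s$ and $1/\eps$, uniformly in $D$ and $\sigma$. There is no averaging bias: the error tends to zero at fixed $\sigma$. The conclusion is unchanged if the simulator stores its state in any other coordinates, however strongly they mix $z$ and $y$.

\subsection{Two hard systems}

\begin{proof}[Proof of Proposition \ref{p:lower}]
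(i) Fix $f:\{0,1\}^m\to\{0,1\}$. The states are pairs $(u,t)$ with $u\in\{0,1\}^m$ and $0\le t\le m+1$. The clock $t$ advances cyclically, and a fresh uniform $u$ is drawn whenever it returns to $0$. Over one cycle the labels are $\#,u_1,\dots,u_m,f(u)$. The number of states is $(m+2)2^m$.

A window of $2m+4$ labels contains a complete cycle. The first complete cycle determines a pair $(u,f(u))$ with $u$ uniform. So an estimate of $\bar F^{2m+4}$ yields an estimate of the law of this pair, with no larger error.

Choose $f$ uniformly at random. Each generated state reveals at most one value of $f$, even if the algorithm may inspect the state. Hence at least $2^{m-1}$ values remain independent fair bits. Each of them contributes at least $2^{-m}$ to the expected error.

(ii) Both chains live on $\mathbb Z/8L\mathbb Z$. At each step they jump to a uniform state with probability $1/(100L)$, and otherwise advance by one. This gives the stated bounds on $\Rk$ and $T$. Around the cycle, their labels are
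\[
+^{2L}\,-^{2L}\,+^{2L}\,-^{2L}\qquad\text{and}\qquad+^{L}\,-^{L}\,+^{3L}\,-^{3L}.
\]
A cyclic subword of length $L+1$ contains at most one sign change. In both cycles, each word with one sign change occurs twice and each constant word occurs $2L$ times. So the subword starting at a uniform state has the same law in both.

Every label read by the experiment belongs to such a subword, started at an initial draw or at a jump. The data therefore have the same law for the two chains.

In the absence of jumps, $\P(Y_0\ne Y_{2L})$ equals $1$ for the first chain and $1/2$ for the second. Jumps change each value by at most $1/50$. Under a stationary coupling the two values differ by at most twice the probability of disagreement. The $\bar d$-distance is thus at least $0.23$.
\end{proof}

\section{Extensions and Discussion}\label{s:disc}

Our result concerns what can be learned in polynomial time. The degrees of the polynomials are too large for the bounds to guide a computation, and we report no numerical experiments. The optimal power of $\Rk$ lies between $1$ and $4$, up to logarithms. It would be useful to determine it, and to remove the square root in the dependence on $\eta$.

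RELAY does not accelerate rare events. Under a short memory condition its paths can be short, but their number is still polynomial in the horizon. Some such dependence is forced, since a two-state chain that switches with probability $1/T$ typically shows no transition in $o(T)$ steps. Barriers can be overcome when intermediate states are visible and can be sampled, as in the finite-state analysis of \cite{CW}. It is open how little information about those states suffices.

The landmarks are drawn from $\pi$. For a system that mixes from a known starting point, they can be produced by independent burn-in runs. Replacing $\pi$ by an arbitrary well-spread law would require a substitute for the doubly stochastic constraint, which is what keeps errors from concentrating on a few landmarks.

Finally, Definition \ref{d:red} asks that futures be close to mixtures of the futures of states that the simulator can hold. This can fail when the saved state is only an observed history, which is the setting of \cite{KKMZ,LM}. We do not know whether a guarantee whose misspecification error is independent of the rank can be achieved there in polynomial time.

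\end{document}
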